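\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{cite,amsmath,amssymb,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Sum Capacity of Jointly-Correlated MIMO Broadcast Channels with Statistical CSI, up to Logarithmic Factors}
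\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a MIMO downlink in which the transmitter knows only the channel statistics. The number of users is arbitrary, and so are their spatial correlations. We first derive a closed-form upper bound on the sum capacity that holds for all codes. For Rayleigh fading with $N_t$ transmit antennas, $N_r$ receive antennas in total, bounded coherence time and fixed beamforming SNR, the bound is $O(\log N_t\log N_r)$. The linear growth available with instantaneous channel knowledge therefore collapses at finite SNR. We then show that statistical eigenmode transmission, with a simple power allocation and with interference treated as noise, achieves the sum capacity of every such channel within a polylogarithmic factor whenever the received SNRs are bounded. A logarithmic factor is unavoidable: on some channels, beam index modulation exceeds all layered Gaussian schemes by a factor of order $\log N_t$. At low peak SNR we find the exact order, $\Theta(\log N_t)$, of the largest sum capacity over all populations of single-antenna users. The converse compares all users with one fictitious quantum receiver.
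\end{abstract}

\section{Introduction}

An antenna array can serve many users at once, but the gain depends on the channel state information (CSI) at the transmitter. With instantaneous CSI, dirty paper coding achieves the capacity region of the multiple-input multiple-output (MIMO) broadcast channel \cite{WSS}. The sum capacity can then grow linearly with the numbers of antennas and users at a fixed transmit power. In large or mobile systems, however, the transmitter often knows only the channel statistics.

For one user, the value of statistical CSI is well understood. In the jointly-correlated model \cite{Weich}, the optimal input is aligned with the transmit eigenmodes \cite{Veer,Tulino}. Gao, Jiang, Li, Gershman and McKay \cite{Gao} bounded the ergodic capacity by a permanent of the eigenmode coupling matrix. They used this bound to design a statistical eigenmode transmission (SET) scheme that is close to optimal in simulations. The same principle underlies multiuser designs such as beam division multiple access \cite{Sun} and the statistical stage of joint spatial division and multiplexing \cite{JSDM}. The optimality conditions in \cite{Sun} concern a bound on the rate of a particular class of transmissions, and do not limit general codes. The scaling laws in \cite{Nam} concern systems that acquire instantaneous CSI from pilots.

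The capacity of the MIMO broadcast channel with CSI at the receivers and statistical CSI at the transmitter is a long-standing problem \cite{Goldsmith}. If all users have the same fading law, one receiver can decode every message, and the sum capacity is that of a single user; see \cite{Caire,JafarG}. This argument fails when the correlations differ, which is the case that statistical beamforming is meant to exploit. Lapidoth, Shamai and Wigger \cite{LSW} conjectured, and Davoodi and Jafar \cite{DJ} proved, that nondegenerate channel uncertainty collapses the degrees of freedom as the signal-to-noise ratio (SNR) tends to infinity. That proof loses an additive term for each user. At a fixed SNR it does not exclude a sum capacity that grows linearly with the size of the system.

In this paper, we determine the sum capacity at fixed SNR up to logarithmic factors, for any number of users and any correlation matrices. It is governed by one number $\rho$, the largest total useful power that statistical precoders can deliver. For Rayleigh fading that is independent over time and across the receive eigenmodes, and for $\rho\ge1$, we prove
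\begin{equation}\label{eq:headline}
\frac{\rho}{1+2s}\;\le\;C\;\le\;c\,\rho\,\log\Bigl(2+\frac{N_t}{\rho}\Bigr)\log\bigl(2N_r\rho\bigr).
\end{equation}
Here $c$ is an absolute constant and $s$ is the largest SNR received by one user. The lower bound is achieved by SET. We also treat time-correlated fading and line-of-sight (LOS) components. We show that the first logarithm in (\ref{eq:headline}) is necessary, and we remove the second at low peak SNR. We are not aware of an earlier polylogarithmic bound for this channel.

The converse uses an auxiliary receiver, a device developed systematically by Gohari and Nair \cite{GN}. Ours observes a quantum coherent state whose amplitude is the transmitted signal. Its capacity is small, yet it is less noisy, in the sense of \cite{KM}, than a close approximation of every user. Quantum arguments for classical bounds have precedents in complexity theory \cite{KdW}, and our summation over users parallels Nayak's bound for random access codes \cite{Nayak}. We also use the variational approach to relative entropy of Uhlmann and Kosaki \cite{Uhlmann,Kosaki}, and Berezin's Wick symbols \cite{Berezin}. The new ingredient is the comparison between a fading channel and coherent states. No background in quantum theory is needed to follow the proofs.

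\subsection{Notation}
Bold letters denote vectors and matrices. We write $(\cdot)^H$ for the conjugate transpose, $\bar u$ for the conjugate of a scalar, $\mathrm{i}=\sqrt{-1}$, and $\|\cdot\|$ for the Euclidean or spectral norm. Inner products are conjugate-linear in the first argument. Logarithms are natural. A non-bold symbol such as $x$, $y_k$ or $H_k$ stands for a whole sequence over $n$ channel uses. The function
\[
g(u)=(1+u)\log(1+u)-u\log u\;\le\;u\log(e+e/u)
\]
is increasing and concave. It is the largest entropy of a nonnegative integer random variable with mean $u$.

For kernels on a finite set, $K_1\preceq K_2$ means that the matrix $K_2-K_1$ is positive semidefinite. By the Schur product theorem, entrywise products and entrywise exponentials preserve this order among positive semidefinite kernels.

\section{Channel Model and Statistical Eigenmode Transmission}

\subsection{Channel Model}
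A transmitter with $N_t$ antennas serves $K$ users. User $k$ has $N_k$ antennas, and $N_r=\sum_kN_k$. At time $t$ it receives
\begin{equation}\label{eq:model}
\by_k(t)=\bH_k(t)\bx(t)+\bz_k(t),
\end{equation}
where the noise is white with law $\mathcal{CN}(\mathbf 0,\bI)$. For each $k$, the fading process is zero-mean and jointly proper Gaussian, and the law of $\bH_k(t)$ does not depend on $t$. The process is stationary and ergodic, or is made of independent and identically distributed (i.i.d.) blocks. LOS components are added in Section~\ref{sec:bound}.

Let $\bh_{k,i}(t)$ be the $i$-th row of $\bH_k(t)$. Define
\[
\bR_{k,i}=\E\{\bh_{k,i}^H\bh_{k,i}\},\qquad \bR_k=\sum_i\bR_{k,i}=\E\{\bH_k^H\bH_k\}.
\]
These matrices are arbitrary. We measure the dependence between rows and between times by a \emph{coherence parameter} $T\ge1$ such that
\begin{equation}\label{eq:T}
\E\Bigl|\sum_{t,i}\bh_{k,i}(t)\bd_{t,i}\Bigr|^2\le T\sum_{t,i}\bd_{t,i}^H\bR_{k,i}\bd_{t,i}
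\end{equation}
for every $k$ and all finite families of deterministic vectors $\bd_{t,i}$.

The main example is the jointly-correlated Rayleigh model \cite{Weich,Gao},
\begin{equation}\label{eq:jc}
\bH_k=\bU_{r,k}(\mathbf M_k\odot\bH_{\rm iid})\bU_{t,k}^H,
\end{equation}
with unitary $\bU_{r,k},\bU_{t,k}$ and coupling matrix $\boldsymbol\Omega_k=\mathbf M_k\odot\mathbf M_k$, where $\odot$ is the entrywise product. Multiplying the output by $\bU_{r,k}^H$ makes the rows independent. The eigenvalues of $\bR_k$ are the column sums $\tau_{k,j}=\sum_i[\boldsymbol\Omega_k]_{ij}$. One can take $T=1$ for fading that is independent over time, and $T$ equal to the block length for block fading. For stationary fading, $T$ can be taken as the peak of the normalized Doppler spectrum. By the Cauchy--Schwarz inequality, arbitrary correlation between rows multiplies $T$ by at most $\max_kN_k$.

The messages $w_1,\dots,w_K$ are independent and uniform, and the codeword $x$ is a function of them. Each receiver knows its own fading, and there is no feedback. The average input covariance $\frac1n\sum_t\E\{\bx(t)\bx(t)^H\}$ must lie in
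\[
\cQ=\{\bQ\succeq\mathbf 0:\ \tr(\bB_m\bQ)\le P_m\ \text{for all } m\}.
\]
There are finitely many constraints, with $P_m>0$, $\bB_m\succeq\mathbf 0$ and $\sum_m\bB_m\succ\mathbf 0$. This covers total, per-antenna and per-beam power limits. The sum capacity is denoted by $C$.

\subsection{Statistical Eigenmode Transmission}
In multiuser SET, user $k$ is sent independent Gaussian streams along the eigenvectors of a fixed covariance $\bQ_k$, and treats the other signals as noise. With $\bQ=\sum_k\bQ_k\in\cQ$, the achievable sum rate is
\[
R_{\rm SET}=\sum_k\E\bigl\{\log\det(\bI+\bH_k\bQ\bH_k^H)-\log\det(\bI+\bH_k(\bQ-\bQ_k)\bH_k^H)\bigr\}.
\]
Our results are expressed through the semidefinite program
\begin{equation}\label{eq:rho}
\rho=\max\Bigl\{\sum_k\tr(\bR_k\bQ_k):\ \bQ_k\succeq\mathbf 0,\ \sum_k\bQ_k\in\cQ\Bigr\}.
\end{equation}
We assume $\rho>0$. Under a total power limit $P$ we have $\rho=P\max_k\|\bR_k\|$, the SNR of the best statistical beam.

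\begin{lemma}\label{lem:set}
For all feasible $\bQ_1,\dots,\bQ_K$,
\begin{equation}\label{eq:set}
R_{\rm SET}\ge\sum_k\frac{\tr(\bR_k\bQ_k)}{1+2\tr(\bR_k\bQ)} .
\end{equation}
Moreover, there is a matrix $\bS$ with $\bS\succeq\bR_k$ for all $k$ and $\tr(\bS\bQ)\le\rho$ for all $\bQ\in\cQ$.
\end{lemma}

\begin{IEEEproof}
Put $A=\tr(\bH_k\bQ_k\bH_k^H)$ and $B=\tr(\bH_k\bQ\bH_k^H)$, and assume $\E A>0$. By concavity of $\log\det$ and the Cauchy--Schwarz inequality, the rate of user $k$ is at least
\[
\E\tr\bigl[(\bI+\bH_k\bQ\bH_k^H)^{-1}\bH_k\bQ_k\bH_k^H\bigr]\ge\E\frac{A}{1+B}\ge\frac{(\E A)^2}{\E A+\E\{AB\}} .
\]
Both $A$ and $B$ are nonnegative Hermitian forms in a proper Gaussian vector, so $\E\{AB\}\le2\,\E A\,\E B$. This proves (\ref{eq:set}).

Problem (\ref{eq:rho}) is strictly feasible. Hence there are multipliers $\mu_m\ge0$ such that, with $\bS=\sum_m\mu_m\bB_m$,
\[
\rho=\sum_m\mu_mP_m+\sup_{\bQ_k\succeq\mathbf 0}\sum_k\tr((\bR_k-\bS)\bQ_k).
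\]
The supremum is finite only if $\bS\succeq\bR_k$ for all $k$, and it is then zero. Thus $\tr(\bS\bQ)\le\sum_m\mu_mP_m=\rho$ on $\cQ$.
\end{IEEEproof}

The difficulty lies in the converse. Each user may receive useful power of order $\rho$ from the same signal, so the single-user bounds only limit $C$ to order $K$ at fixed $\rho$. We need one small quantity that all users must share.

\section{Closed-Form Capacity Upper Bound using Gram Entropies}

The shared quantity is the entropy of a Gram matrix built from the codebook. We first develop its properties and then derive the capacity bounds.

\subsection{Gram Entropies: Definitions and Properties}
Let $\mathcal X$ be a finite set of codewords, and let $\{\psi_x\}_{x\in\mathcal X}$ be linearly independent unit vectors in a Hilbert space.

\begin{definition}
The \emph{Gram entropy} of a random codeword $x$ with law $p$ is
\[
\Gamma(x)=-\tr(\sigma_p\log\sigma_p),\qquad \sigma_p=\sum_xp(x)\psi_x\psi_x^H .
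\]
We write $\Gamma(x|v)$ for the Gram entropy of the conditional law of $x$ given $v$, averaged over $v$.
\end{definition}

This is the von Neumann entropy of $\sigma_p$. It is nonnegative and concave in $p$, and it depends on the vectors only through their inner products.

Consider a channel with input $x\in\mathcal X$ and output $o$. Write $\E_x$ for expectation when the input is $x$.

\begin{definition}\label{def:dom}
The family $\{\psi_x\}$ \emph{dominates} the channel if there is a linear map $F\mapsto\bA_F$, from bounded real functions of $o$ to Hermitian operators on the span of the $\psi_x$, such that $\bA_1=\bI$ and
\begin{equation}\label{eq:dom}
\|\bA_F\psi_x\|^2\le\E_x\{F^2\}\qquad\text{for all } x \text{ and } F .
\end{equation}
\end{definition}

We do not require $\bA_F\succeq\mathbf 0$ when $F\ge0$. Thus the channel need not be obtainable by measuring $\psi_x$. The next lemma shows that (\ref{eq:dom}) is nevertheless enough for a data processing inequality.

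\begin{lemma}\label{lem:dpi}
Suppose that $\{\psi_x\}$ dominates the channel. If $(u,v)\to x\to o$ is a Markov chain and $u$ takes finitely many values, then
\[
I(u;o|v)\le\Gamma(x|v)-\Gamma(x|u,v).
\]
\end{lemma}

The proof, in Appendix~\ref{app:dpi}, follows the variational method of \cite{Uhlmann,Kosaki}. To verify domination we use the following criterion.

\begin{lemma}\label{lem:crit}
Assume $\ip{\psi_x}{\psi_{x'}}\ne0$ for all $x,x'$. Suppose that there are complex functions $r_{x,x'}$ of the output, square integrable under $\E_x$, such that:
\begin{enumerate}
\item $\E_x\{r_{x,x'}\}=1$;
\item $\E_x\{Fr_{x,x'}\}$ is the conjugate of $\E_{x'}\{Fr_{x',x}\}$ for all bounded real $F$;
\item for each $x$, as kernels in $(x',x'')$,
\begin{equation}\label{eq:crit}
\E_x\{\overline{r_{x,x'}}\,r_{x,x''}\}\preceq
\frac{\ip{\psi_{x'}}{\psi_{x''}}}{\ip{\psi_{x'}}{\psi_x}\ip{\psi_x}{\psi_{x''}}} .
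\end{equation}
\end{enumerate}
Then $\{\psi_x\}$ dominates the channel.
\end{lemma}

\begin{IEEEproof}
Define $\bA_F$ by $\ip{\psi_x}{\bA_F\psi_{x'}}=\ip{\psi_x}{\psi_{x'}}\E_x\{Fr_{x,x'}\}$. The first two conditions show that $\bA_1=\bI$ and that $\bA_F$ is Hermitian. For $\phi=\sum_{x'}c_{x'}\psi_{x'}$ we have
\[
\ip{\bA_F\psi_x}{\phi}=\E_x\{FG\},\qquad G=\sum_{x'}c_{x'}\ip{\psi_x}{\psi_{x'}}r_{x,x'} .
\]
By (\ref{eq:crit}), $\E_x|G|^2\le\|\phi\|^2$. The Cauchy--Schwarz inequality now gives (\ref{eq:dom}).
\end{IEEEproof}

We apply the criterion to coherent states. Fix $a>0$ and $\bS\succ\mathbf 0$, and put $\bxi(t)=\sqrt a\,\bS^{1/2}\bx(t)$. Define
\begin{equation}\label{eq:coh}
\psi_x=\bigotimes_{t=1}^n\Bigl(e^{-\|\bxi(t)\|^2/2}\,\frac{\bxi(t)^{\mathbf m}}{\sqrt{\mathbf m!}}\Bigr)_{\mathbf m\in\mathbb N_0^{N_t}},
\end{equation}
where $\bxi^{\mathbf m}=\prod_j\xi_j^{m_j}$ and $\mathbf m!=\prod_jm_j!$. These vectors are linearly independent, because polynomials interpolate arbitrary data on a finite set. Their inner products are
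\begin{equation}\label{eq:gram}
\ip{\psi_x}{\psi_{x'}}=\exp\sum_t\Bigl(\bxi(t)^H\bxi'(t)-\tfrac12\|\bxi(t)\|^2-\tfrac12\|\bxi'(t)\|^2\Bigr).
\end{equation}
The following is the usual entropy bound for bosonic modes \cite{YO}.

\begin{lemma}\label{lem:ent}
If $x$ has average covariance $\bQ$, then the vectors (\ref{eq:coh}) satisfy
$\Gamma(x)\le n\tr g(a\bS^{1/2}\bQ\bS^{1/2})$.
\end{lemma}

\begin{IEEEproof}
A common unitary rotation of the $\bxi(t)$ leaves (\ref{eq:gram}) unchanged, so we may assume that their average covariance is diagonal. The von Neumann entropy is at most the Shannon entropy of the diagonal entries. In the coordinates (\ref{eq:coh}), the diagonal of $\sigma_p$ is the law of integers $m_j(t)$ that are Poisson with means $|\xi_j(t)|^2$ given $x$. Its entropy is at most $\sum_{t,j}g(\E|\xi_j(t)|^2)$. Averaging over $t$ and using concavity gives the claim.
\end{IEEEproof}

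The functions $r_{x,x'}$ will come from the analytic continuation of the noise density. For Gaussian noise they need not be square integrable, so we change the noise slightly.

Let $\Lambda\ge12$, and let $\mathbb T$ be $\mathbb C$ modulo the lattice $\Lambda\mathbb Z[\mathrm i]$. Let $\varphi$ be the density on $\mathbb T$ of a $\mathcal{CN}(0,1)$ variable reduced modulo this lattice. We write $\partial=\partial/\partial z$ for the Wirtinger derivative.

\begin{lemma}\label{lem:noise}
Let $L^2=8\log\Lambda$. There is a strictly positive probability density $\kappa$ on $\mathbb T$ that is a trigonometric polynomial and satisfies
\begin{equation}\label{eq:kappa}
\kappa\ge(1-2\Lambda^{-2})\varphi,\qquad \int_{\mathbb T}\frac{|\partial^j\kappa|^2}{\kappa}\le L^{2j}\quad\text{for all } j\ge1 .
\end{equation}
\end{lemma}

The \emph{modified output} $\tilde y_k$ of user $k$ has entries
\[
\tilde y_{k,i}(t)=\bh_{k,i}(t)\bx(t)+\tilde z_{k,i}(t)\in\mathbb T,
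\]
where the noises are i.i.d.\ with density $\kappa$.

\begin{lemma}\label{lem:loss}
Let $(u,v,x)$ be independent of the fading and the noises of user $k$, and let the average covariance of $x$ lie in $\cQ$. Then
\[
I(u;y_k|v,H_k)\le I(u;\tilde y_k|v,H_k)+\frac{12\,nN_k\sqrt{1+\rho}}{\Lambda}.
\]
\end{lemma}

Lemmas~\ref{lem:noise} and~\ref{lem:loss} are proved in Appendices~\ref{app:noise} and~\ref{app:loss}. The loss decays as $1/\Lambda$, while $L^2$ grows only as $\log\Lambda$. We can now state the key comparison, whose constant does not depend on $N_t$ or $n$.

\begin{lemma}\label{lem:key}
Let $\bS\succ\mathbf 0$, $\bS\succeq\bR_k$ and $a=2TL^2$. For every finite codebook, the vectors (\ref{eq:coh}) dominate the channel $x\mapsto(H_k,\tilde y_k)$.
\end{lemma}

\begin{IEEEproof}
Write $\ell=(t,i)$ and $\bh_\ell=\bh_{k,i}(t)$. The density has the form $\kappa(z)=\sum_\omega c_\omega e^{\mathrm i(\bar\omega z+\omega\bar z)}$, a finite sum over $\omega\in(\pi/\Lambda)\mathbb Z[\mathrm i]$. Extend it to two complex variables by
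\[
\kappa(u,v)=\sum_\omega c_\omega e^{\mathrm i(\bar\omega u+\omega v)} .
\]
Then $\kappa(z,\bar z)=\kappa(z)$ and $\overline{\kappa(u,\bar v)}=\kappa(v,\bar u)$. Define
\begin{equation}\label{eq:r}
r_{x,x'}=\prod_\ell\frac{\kappa\bigl(\tilde y_\ell-\bh_\ell\bx'(t),\ \overline{\tilde y_\ell-\bh_\ell\bx(t)}\bigr)}{\kappa\bigl(\tilde y_\ell-\bh_\ell\bx(t)\bigr)} .
\end{equation}
This function is periodic in each $\tilde y_\ell$. It grows at most exponentially in the Gaussian variables $\bh_\ell$, so it is square integrable.

The denominator of (\ref{eq:r}) is the conditional density of $\tilde y_k$ given $x$ and $H_k$. Each factor of the numerator integrates to one over $\mathbb T$, and the numerator is conjugated when $x$ and $x'$ are exchanged. This gives the first two conditions of Lemma~\ref{lem:crit}.

To prove (\ref{eq:crit}), fix $x$ and put $d'=x'-x$ and $d''=x''-x$. By (\ref{eq:gram}), the right-hand side of (\ref{eq:crit}) equals
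\begin{equation}\label{eq:target}
\exp\Bigl(a\sum_t\bd'(t)^H\bS\,\bd''(t)\Bigr).
\end{equation}
Under the input $x$, Taylor's formula gives $r_{x,x'}=\prod_\ell f(\tilde z_\ell,\bh_\ell\bd'(t))$, where
\[
f(z,u)=\frac{\kappa(z-u,\bar z)}{\kappa(z)}=\sum_{j\ge0}\frac{(-u)^j}{j!}\,\frac{\partial^j\kappa(z)}{\kappa(z)} .
\]

We first average over the noise. Let $\alpha=\sqrt2L$, and let $\theta$ be uniform on $[0,2\pi)$. Define a linear map $V$, from the closed span of $\{e^{\mathrm ij\theta}\}_{j\ge0}$ to $L^2(\kappa)$, by
\[
Ve^{\mathrm ij\theta}=(-\alpha)^{-j}\,\partial^j\kappa/\kappa .
\]
The image for $j=0$ is the constant one. The other images are orthogonal to it, since $\int\partial^j\kappa=0$. By (\ref{eq:kappa}), their squared norms sum to at most $\sum_{j\ge1}2^{-j}=1$. Hence $V$ is a contraction, and so are its tensor powers.

The map $V$ sends $\exp(\alpha e^{\mathrm i\theta}u)$ to $f(\cdot,u)$. For fixed fading we therefore have
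\begin{equation}\label{eq:step1}
\E_{\tilde z}\{\overline{r_{x,x'}}\,r_{x,x''}\}\preceq\E_\theta\bigl\{\overline{e^{\eta(d')}}\,e^{\eta(d'')}\bigr\},
\qquad \eta(d)=\alpha\sum_\ell e^{\mathrm i\theta_\ell}\bh_\ell\bd(t),
\end{equation}
with independent uniform phases $\theta_\ell$.

We next fix the phases and average over the fading. The variables $\eta(d)$ are jointly proper Gaussian, so
\[
\E_H\bigl\{\overline{e^{\eta(d')}}\,e^{\eta(d'')}\bigr\}=\exp\E_H\{\overline{\eta(d')}\,\eta(d'')\}.
\]
Since $\eta$ is linear in $d$, condition (\ref{eq:T}) yields
\[
\E_H\{\overline{\eta(d')}\,\eta(d'')\}\preceq\alpha^2T\sum_t\bd'(t)^H\bR_k\bd''(t)\preceq a\sum_t\bd'(t)^H\bS\,\bd''(t).
\]
Exponentiation preserves this order. Thus the average of (\ref{eq:step1}) over the fading is bounded by the kernel (\ref{eq:target}), and Lemma~\ref{lem:crit} applies.
\end{IEEEproof}

\subsection{Capacity Upper Bound}\label{sec:bound}
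If $\bS$ bounds every $\bR_k$, then a single family of vectors dominates all users. This leads to the main result. For $0<\delta\le1$, put
\begin{equation}\label{eq:a}
a(\rho)=16\,T\log\frac{12N_r\sqrt{1+\rho}}{\delta}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $0<\delta\le1$ and $a=a(\rho)$. For every $\bS$ with $\bS\succeq\bR_k$ for all $k$, the sum capacity of (\ref{eq:model}) satisfies
\begin{equation}\label{eq:main1}
C\le\max_{\bQ\in\cQ}\ \tr g\bigl(a\,\bS^{1/2}\bQ\bS^{1/2}\bigr)+\delta .
\end{equation}
In particular,
\begin{equation}\label{eq:main2}
C\le N_t\,g\Bigl(\frac{a\rho}{N_t}\Bigr)+\delta\le a\rho\log\Bigl(e+\frac{eN_t}{a\rho}\Bigr)+\delta .
\end{equation}
\end{theorem}

\begin{IEEEproof}
By continuity we may assume $\bS\succ\mathbf 0$. Take $\Lambda=12N_r\sqrt{1+\rho}/\delta$, so that $a=2TL^2$. Consider codes with rates $R_1,\dots,R_K$ and vanishing error probability, and write $w^k=(w_1,\dots,w_k)$. Then
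\begin{align}
nR_k-o(n)&\le I(w_k;y_k|w^{k-1},H_k)\nonumber\\
&\le I(w_k;\tilde y_k,H_k|w^{k-1})+n\delta N_k/N_r\nonumber\\
&\le\Gamma(x|w^{k-1})-\Gamma(x|w^k)+n\delta N_k/N_r .\label{eq:tele}
\end{align}
The first line is Fano's inequality. The second is Lemma~\ref{lem:loss}, together with the independence of the fading and the messages. The third follows from Lemmas~\ref{lem:dpi} and~\ref{lem:key}.

The sum of (\ref{eq:tele}) over $k$ telescopes, and gives $n\sum_kR_k\le\Gamma(x)+n\delta+o(n)$. Lemma~\ref{lem:ent} now proves (\ref{eq:main1}). For (\ref{eq:main2}), take $\bS$ from Lemma~\ref{lem:set} and use the concavity of $g$.
\end{IEEEproof}

The closed form (\ref{eq:main2}) depends on the correlations only through $\rho$ and $T$. When these are fixed, it is $O(\log N_t\log N_r)$.

Now add deterministic LOS matrices, so that $\by_k=(\mathbf D_k+\bH_k)\bx+\bz_k$. They need not be aligned with any eigenmodes. The parameters $\rho$ and $T$ still refer to the scattered parts $\bH_k$. Stack the $\mathbf D_k$ into a matrix $\mathbf D$ and define
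\[
C_{\rm LOS}=\inf_{\boldsymbol\Sigma}\max_{\bQ\in\cQ}\log\det(\bI+\boldsymbol\Sigma^{-1}\mathbf D\bQ\mathbf D^H),
\]
where $\boldsymbol\Sigma\succ\mathbf 0$ has diagonal blocks $\bI_{N_k}$. This is Sato's bound. Under a total power limit, it equals the sum capacity of the nonfading broadcast channel with matrices $\mathbf D_k$ \cite{VJG}.

\begin{theorem}\label{thm:los}
With LOS components and $a=a(2\rho)$,
\[
C\le2C_{\rm LOS}+N_t\,g(2a\rho/N_t)+\delta .
\]
\end{theorem}

\begin{IEEEproof}
Write $\by_k=\by_k'+\by_k''$, where $\by_k'=\mathbf D_k\bx+\bz_k'$ and $\by_k''=\bH_k\bx+\bz_k''$. The two noises are independent, each with covariance $\bI/2$. Only the marginal channels affect the capacity, so we may give the stacked noise $\bz'$ the covariance $\boldsymbol\Sigma/2$. Reveal $y'=(y_1',\dots,y_K')$ and $y_k''$ to user $k$. Then
\[
nR_k-o(n)\le I(w_k;y'|w^{k-1})+I(w_k;y_k''|w^{k-1},y',H_k).
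\]
The first terms sum to $I(x;y')$, which is at most $n\log\det(\bI+2\boldsymbol\Sigma^{-1}\mathbf D\bQ\mathbf D^H)$. This in turn is at most $2n\log\det(\bI+\boldsymbol\Sigma^{-1}\mathbf D\bQ\mathbf D^H)$.

The outputs $\sqrt2\,\by_k''$ follow (\ref{eq:model}) with parameter $2\rho$. Repeat (\ref{eq:tele}) with $y'$ added to the conditioning. The second terms then sum to at most $\Gamma(x|y')+n\delta\le\Gamma(x)+n\delta$. We conclude as in Theorem~\ref{thm:main} and take the infimum over $\boldsymbol\Sigma$.
\end{IEEEproof}

Hence, at fixed $\rho$ and $T$, any growth that is faster than polylogarithmic must come from the part of the channel that the transmitter knows.

\subsection{A Bound Independent of the Number of Users}
The factor $\log N_r$ comes only from the change of noise density. For small inputs this change is unnecessary.

\begin{theorem}\label{thm:peak}
Consider (\ref{eq:model}) with any number of single-antenna users and with fading that is independent over time. Suppose that all codewords satisfy $\|\bx(t)\|^2\le P$ for all $t$, and that $\rho=P\max_k\|\bR_k\|\le1/12$. Then
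\[
C\le N_t\,g\Bigl(\frac{4\rho}{N_t}\Bigr)\le4\rho\log\Bigl(e+\frac{eN_t}{4\rho}\Bigr).
\]
\end{theorem}

The proof, in Appendix~\ref{app:peak}, replaces the Gaussian kernel (\ref{eq:gram}) by the Drury--Arveson kernel \cite{Arveson}.

\section{Near-Optimal Power Allocation with the Capacity Bound}

\subsection{Optimality of SET up to Logarithmic Factors}
The program (\ref{eq:rho}) that defines the upper bound also supplies the transmit covariances.

\begin{theorem}\label{thm:opt}
For the channel (\ref{eq:model}), let $\bQ_1,\dots,\bQ_K$ solve (\ref{eq:rho}). Let $s=\max_k\tr(\bR_k\sum_l\bQ_l)$ be the largest received SNR, and let $a=a(\rho)$ with $\delta=\min(1,\rho)$. Then SET with these covariances satisfies
\begin{equation}\label{eq:opt}
R_{\rm SET}\le C\le(1+2s)\Bigl[1+a\log\Bigl(e+\frac{eN_t}{\rho}\Bigr)\Bigr]R_{\rm SET}.
\end{equation}
\end{theorem}

\begin{IEEEproof}
By (\ref{eq:set}), $R_{\rm SET}\ge\rho/(1+2s)$. Combine this with (\ref{eq:main2}), using $a\ge1$ and $\delta\le\rho$.
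\end{IEEEproof}

The guarantee is purely multiplicative, with no additive loss per user. Note that $\rho\le Ks$. For $\rho\ge1$ and bounded $s$ and $T$, the ratio in (\ref{eq:opt}) is therefore $O(\log N_t\log N_r)$, even when $\rho$ and $C$ grow linearly with $N_t$. The same two bounds, with $T=1$, give (\ref{eq:headline}).

The allocation is explicit when the users in (\ref{eq:jc}) share their transmit eigenvectors $\bu_1,\dots,\bu_{N_t}$, as in the beam domain model of \cite{Sun}. Suppose that beam $j$ has power limit $P_j$. Since $\tr(\bR_k\bQ_k)=\sum_j\tau_{k,j}\bu_j^H\bQ_k\bu_j$, problem (\ref{eq:rho}) is solved by giving each beam, at full power, to a user with the largest gain on it. Then
\[
\rho=\sum_jP_j\max_k\tau_{k,j},\qquad s=\max_k\sum_jP_j\tau_{k,j}.
\]
This is beam division multiple access. Theorem~\ref{thm:opt} compares it with all possible codes, using only the column sums of the coupling matrices.

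\subsection{Necessity of a Logarithmic Factor}
Call a scheme \emph{layered} if its input is a sum of uncorrelated layers, each carrying at most the rate that it could deliver alone to one of the users. Linear precoding, Gaussian superposition and rate splitting, and dirty paper coding with independent Gaussian layers are of this kind. A layer with covariance $\bQ_l$ carries at most $\max_k\tr(\bR_k\bQ_l)$. The sum rate of a layered scheme is therefore at most $\rho$, with or without time sharing. General codes can do better.

For $p>0$, let $c(p)>0$ be the mutual information between a uniform bit $b$ and a sample from $\mathcal{CN}(0,1+p(1+b)/2)$.

\begin{theorem}\label{thm:index}
Let $G$ and $J$ be positive integers with $G2^J\le N_t$, and let $p>0$. There is a jointly-correlated Rayleigh channel, independent over time, with $GJ$ single-antenna users and $\|\bR_k\|=1$, on which codewords with $\|\bx(t)\|^2=Gp$ achieve the sum rate $GJ\,c(p)$. If $G=1$ and $N_t=2^J$, then $\frac12\bI\preceq\bR_k\preceq\bI$ for all $k$.
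\end{theorem}

\begin{IEEEproof}
Label $G2^J$ orthonormal beams as $\bu_{\gamma,\mathbf b}$, with $1\le\gamma\le G$ and $\mathbf b\in\{0,1\}^J$. User $(\gamma,i)$, for $1\le i\le J$, has gain $(1+b_i)/2$ on beam $(\gamma,\mathbf b)$, and gain zero on all beams outside group $\gamma$.

Encode each message with its own binary code. At time $t$, collect the code bits of group $\gamma$ in $\mathbf b_\gamma(t)$, and send
\[
\bx(t)=\sqrt p\,\sum_\gamma\bu_{\gamma,\mathbf b_\gamma(t)} .
\]
If user $(\gamma,i)$ ignores its CSI, its outputs are independent with laws $\mathcal{CN}(0,1+p(1+b_{\gamma,i}(t))/2)$. These laws depend only on its own code bits. Each user therefore achieves the rate $c(p)$.
\end{IEEEproof}

The signal set is that of spatial modulation \cite{Mesleh}. Here each bit of the beam index is addressed to a different user. For $G=1$ and fixed $p$, the sum rate exceeds that of every layered scheme by a factor of order $\log N_t$, although all correlation matrices have condition number two.

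\subsection{Scaling Laws}
Combining the bounds shows how much statistical CSI can offer under the most favorable statistics.

\begin{corollary}
Let $C^*$ be the supremum of the sum capacity over single-antenna users with Rayleigh fading, independent over time, and with $P\max_k\|\bR_k\|=\rho$.
\begin{enumerate}
\item Under an average total power limit $P$, with $K\ge N_t$ users and $1\le\rho\le N_t/2$,
\[
c_1\,\rho\log\frac{N_t}{\rho}\le C^*\le c_2\,\rho\log\frac{N_t}{\rho}\,\log K,
\]
where $c_1,c_2>0$ are absolute constants.
\item Under a peak power limit $P$, with $\rho\le1/12$ and no limit on the number of users,
\[
c(\rho)\lfloor\log_2N_t\rfloor\le C^*\le4\rho\log\Bigl(e+\frac{eN_t}{4\rho}\Bigr).
\]
Thus $C^*=\Theta(\log N_t)$ for each fixed $\rho$ in this range.
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
The upper bounds are Theorems~\ref{thm:main} and~\ref{thm:peak}. For the first lower bound, use Theorem~\ref{thm:index} with $G=\lfloor\rho\rfloor$, $p=1$ and $J=\lfloor\log_2(N_t/G)\rfloor$. This needs $GJ\le N_t\le K$ users. For the second, take $G=1$, $p=\rho$ and $J=\lfloor\log_2N_t\rfloor$.
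\end{IEEEproof}

\section{Examples}
We consider two cells with $K=N_t$ single-antenna users, a fixed total power $P$ and bounded $T$. The constants in our bounds are not optimized, so these examples describe growth rates rather than numerical values for small arrays.

In the first cell, $\tr\bR_k=N_t$ and the norms $\|\bR_k\|$ are bounded. This models users with wide angular spread. Their eigenvectors may be unrelated, and their supports may overlap in any way. Theorem~\ref{thm:main} gives $C=O(\log^2N_t)$. With instantaneous CSI and independent users, matched-filter precoding already achieves a sum rate of order $N_t$.

In the second cell the angular spread is narrow. Each user has gain $G$ on an arbitrary set of $N_t/G$ beams and gain zero elsewhere, and these sets cover a fraction $\beta$ of all beams. Here $\rho=GP$. Give each covered beam the power $P/N_t$ and assign it to a user that sees it. Then (\ref{eq:set}) and (\ref{eq:main2}) yield
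\[
\frac{\beta GP}{1+2P}\le C\le O(G\log^2N_t).
\]
For fixed $\beta$, the sum capacity is determined up to logarithmic factors by $G$, the number of angular sectors. Adding antennas, together with users of the same angular spread, increases it at most polylogarithmically.

\section{Conclusions}
We have bounded the sum capacity of correlated MIMO broadcast channels with statistical CSI by the entropy of a single Gram matrix. The resulting closed form holds for arbitrary correlations and any number of users. At bounded received SNR and coherence time, it shows that statistical eigenmode transmission is optimal within a polylogarithmic factor. Beam index modulation shows that this factor cannot be a constant, and at low peak SNR the largest sum capacity is exactly of order $\log N_t$.

We have not shown that the factor $\log N_r$ in Theorem~\ref{thm:main} is necessary. The guarantee in Theorem~\ref{thm:opt} also weakens at least linearly with the received SNR and with $T$, so it does not replace degrees-of-freedom converses at high SNR.

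\appendices

\section{Proof of Lemma~\ref{lem:dpi}}\label{app:dpi}
Let $p$ and $q$ be laws on $\mathcal X$, with the support of $p$ contained in that of $q$. Let $\mathsf P$ and $\mathsf Q$ be the corresponding output laws. We show that
\begin{equation}\label{eq:D}
D(\mathsf P\|\mathsf Q)\le D(\sigma_p\|\sigma_q):=\tr\sigma_p(\log\sigma_p-\log\sigma_q).
\end{equation}
The lemma follows by taking $p$ as the law of $x$ given $(u,v)$, taking $q$ as its law given $v$, and averaging.

For $\lambda\ge0$, $\mu,t>0$ and $c\in\mathbb C$, we have the elementary identities
\begin{align}
\lambda\log\frac\lambda\mu&=\int_0^\infty\Bigl(\frac{\lambda}{1+t}-\frac{\lambda\mu}{t\lambda+\mu}\Bigr)\frac{dt}{t},\label{eq:int}\\
|c|^2\frac{\lambda\mu}{t\lambda+\mu}&=\min_{f\in\mathbb C}\Bigl(\lambda|c-f|^2+\frac\mu t|f|^2\Bigr).\label{eq:min}
\end{align}
Put $\ell=d\mathsf P/d\mathsf Q$, which is bounded, and $F_t=t\ell/(1+t\ell)$. Then
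\[
D(\mathsf P\|\mathsf Q)=\int_0^\infty\Bigl(\frac1{1+t}-m_t\Bigr)\frac{dt}{t},
\qquad m_t=\E_{\mathsf Q}\frac{\ell}{1+t\ell}=\E_{\mathsf P}(1-F_t)^2+\frac1t\E_{\mathsf Q}F_t^2 .
\]
Let $(\lambda_i,e_i)$ and $(\mu_j,f_j)$ be the eigenvalues and orthonormal eigenvectors of $\sigma_p$ and $\sigma_q$, respectively, keeping only the positive eigenvalues. The range of $\sigma_p$ lies in that of $\sigma_q$, so
$D(\sigma_p\|\sigma_q)=\sum_{i,j}|\ip{f_j}{e_i}|^2\lambda_i\log(\lambda_i/\mu_j)$. By (\ref{eq:int}),
\[
D(\sigma_p\|\sigma_q)=\int_0^\infty\Bigl(\frac1{1+t}-\hat m_t\Bigr)\frac{dt}{t},
\qquad\hat m_t=\sum_{i,j}|\ip{f_j}{e_i}|^2\frac{\lambda_i\mu_j}{t\lambda_i+\mu_j}.
\]
Let $\bA=\bA_{F_t}$, so that $\bI-\bA=\bA_{1-F_t}$. Apply (\ref{eq:min}) with $c=\ip{f_j}{e_i}$ and $f=\ip{f_j}{\bA e_i}$, and sum using Bessel's inequality. This gives
\[
\hat m_t\le\tr\sigma_p(\bI-\bA)^2+\frac1t\tr\sigma_q\bA^2
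=\sum_xp(x)\|\bA_{1-F_t}\psi_x\|^2+\frac1t\sum_xq(x)\|\bA_{F_t}\psi_x\|^2 .
\]
By (\ref{eq:dom}), the right-hand side is at most $m_t$. This proves (\ref{eq:D}).

\section{Proof of Lemma~\ref{lem:noise}}\label{app:noise}
With $\omega$ ranging over $(\pi/\Lambda)\mathbb Z[\mathrm i]$, the Fourier series of $\varphi$ is
\[
\varphi(z)=\Lambda^{-2}\sum_\omega e^{-|\omega|^2}e^{\mathrm i(\bar\omega z+\omega\bar z)} .
\]
Comparison with an integral gives $\sum_\omega e^{-|\omega|^2/2}\le(1+\Lambda\sqrt{2/\pi})^2\le\Lambda^2$. Put $\epsilon=\Lambda^{-2}$. Since $e^{-L^2/2}=\Lambda^{-4}$,
\begin{equation}\label{eq:tail}
\sum_{|\omega|>L}e^{-|\omega|^2}\le\epsilon .
\end{equation}
Let $\varphi_L$ be the part of the series with $|\omega|\le L$, and define
\[
\kappa=\frac{\varphi_L+2\epsilon\Lambda^{-2}}{1+2\epsilon}.
\]
Then $\int\kappa=1$. By (\ref{eq:tail}), $(1+2\epsilon)\kappa\ge W$, where $W=\varphi+\epsilon\Lambda^{-2}$. This proves positivity and the first inequality in (\ref{eq:kappa}). It also gives $\int|\partial^j\kappa|^2/\kappa\le\int|\partial^j\varphi_L|^2/W$ for $j\ge1$.

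Suppose first that $j\le L^2$. Apply the Cauchy--Schwarz inequality to the sum over lattice translates that defines $\varphi$. With $z\sim\mathcal{CN}(0,1)$, we obtain
\[
\int_{\mathbb T}\frac{|\partial^j\varphi|^2}{\varphi}\le\E|z|^{2j}=j!\le\frac{L^{2j}}2 .
\]
The function $u^je^{-u}$ decreases for $u\ge j$. Parseval's identity and (\ref{eq:tail}) therefore give
\[
\int_{\mathbb T}\frac{|\partial^j(\varphi-\varphi_L)|^2}{W}\le\frac1\epsilon\sum_{|\omega|>L}|\omega|^{2j}e^{-2|\omega|^2}\le L^{2j}e^{-L^2}.
\]
The required bound follows from the triangle inequality, because $2^{-1/2}+e^{-L^2/2}<1$.

If $j>L^2$, then $u^je^{-u}$ increases on $[0,L^2]$, and
\[
\int_{\mathbb T}\frac{|\partial^j\varphi_L|^2}{W}\le\frac1\epsilon\sum_{|\omega|\le L}|\omega|^{2j}e^{-2|\omega|^2}
\le L^{2j}e^{-L^2}\Lambda^4\le L^{2j}.
\]

\section{Proof of Lemma~\ref{lem:loss}}\label{app:loss}
We drop the index $k$ and write $\mathcal H$ for Shannon entropy. For every receive antenna, the time average of $\E|y_i(t)|^2$ is at most $1+\rho$.

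Write each output as $y_\ell=y_\ell^\circ+\Lambda\nu_\ell$, where $\nu_\ell\in\mathbb Z[\mathrm i]$ is a lattice point nearest to $y_\ell/\Lambda$. Put $|\nu|_1=|\mathrm{Re}\,\nu|+|\mathrm{Im}\,\nu|$. An integer nearest to a real number $u$ has modulus at most $4u^2$, so $|\nu_\ell|_1\le4|y_\ell|^2/\Lambda^2$. For $\lambda>0$, Gibbs' inequality gives
\[
\mathcal H(\nu_\ell)\le\lambda\E|\nu_\ell|_1+2\log\Bigl(1+\frac2{e^\lambda-1}\Bigr)\le\lambda\E|\nu_\ell|_1+\frac4\lambda .
\]
Summing over $\ell$ and optimizing $\lambda$, we find $\mathcal H(\nu)\le8nN_k\sqrt{1+\rho}/\Lambda$.

By (\ref{eq:kappa}), the two noises can be coupled as follows. Draw i.i.d.\ flags $b_\ell\in\{0,1\}$ with mean $\epsilon'=2\Lambda^{-2}$. If $b_\ell=0$, let $\tilde z_\ell$ be $z_\ell$ modulo the lattice. Otherwise, draw $\tilde z_\ell$ independently from the density $(\kappa-(1-\epsilon')\varphi)/\epsilon'$. Let $y_b$ denote the original outputs at the flagged positions. Then $y$ is a function of $(\tilde y,b,y_b,\nu)$, so
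\[
I(u;y|v,H)\le I(u;\tilde y|v,H)+\mathcal H(b)+I(u;y_b|\tilde y,b,v,H)+\mathcal H(\nu).
\]
The binary entropy of $\epsilon'$ is at most $2\sqrt{\epsilon'}$, so $\mathcal H(b)\le3nN_k/\Lambda$.

Given $(u,v,x,H,b,\tilde y)$, the original noises at the flagged positions are still independent and $\mathcal{CN}(0,1)$. The Gaussian maximum entropy bound thus gives
\[
I(u;y_b|\tilde y,b,v,H)\le nN_k\epsilon'\log(1+\rho)\le nN_k\sqrt{1+\rho}/\Lambda .
\]
The three losses add up to at most $12nN_k\sqrt{1+\rho}/\Lambda$.

\section{Proof of Theorem~\ref{thm:peak}}\label{app:peak}
Put $\bxi(t)=\sqrt{3\rho/P}\,\bx(t)$, so that $\|\bxi(t)\|^2\le3\rho\le1/4$. With $|\mathbf m|=\sum_jm_j$, replace (\ref{eq:coh}) by
\[
\psi_x=\bigotimes_t\Bigl(\sqrt{1-\|\bxi(t)\|^2}\,\sqrt{|\mathbf m|!/\mathbf m!}\ \bxi(t)^{\mathbf m}\Bigr)_{\mathbf m}.
\]
These unit vectors are again linearly independent, and
\[
\ip{\psi_x}{\psi_{x'}}=\prod_t\frac{\sqrt{(1-\|\bxi(t)\|^2)(1-\|\bxi'(t)\|^2)}}{1-\bxi(t)^H\bxi'(t)} .
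\]
The squared moduli of the coordinates of each factor form a law under which $|\mathbf m|$ has mean $\|\bxi\|^2/(1-\|\bxi\|^2)\le4\rho$. As in Lemma~\ref{lem:ent}, this gives $\Gamma(x)\le nN_tg(4\rho/N_t)$. It remains to show that these vectors dominate each original channel $x\mapsto(H_k,y_k)$. The argument (\ref{eq:tele}) then applies with no loss term.

Use (\ref{eq:r}) with the original outputs and with $\kappa(u,v)=e^{-uv}/\pi$. Under the input $x$,
\[
r_{x,x'}=\prod_t\exp\bigl(\overline{z(t)}\,\bh(t)\bd'(t)\bigr).
\]
Since $\bd'(t)^H\bR_k\bd'(t)\le4\rho<1$, this function is square integrable. The first two conditions of Lemma~\ref{lem:crit} hold as before. Averaging over the noise and then over the fading gives
\[
\E_x\{\overline{r_{x,x'}}\,r_{x,x''}\}=\prod_t\frac1{1-\bd'(t)^H\bR_k\bd''(t)} .
\]
Both sides of (\ref{eq:crit}) are now products over $t$, so it suffices to compare one factor.

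Drop $t$, and put $\be'=\bxi'-\bxi$, $\be''=\bxi''-\bxi$ and $\zeta=1-\|\bxi\|^2\ge3/4$. Define the positive semidefinite kernels
\[
\Delta=\bd'^H\bR_k\bd'',\qquad \Theta=\frac1{1-\bxi'^H\bxi''},\qquad
\Phi=\frac{(1-\bxi'^H\bxi)(1-\bxi^H\bxi'')}{\zeta}\,\Theta .
\]
We must show that $(1-\Delta)^{-1}\preceq\Phi$, where the inverse is taken entrywise. A direct expansion gives
\begin{equation}\label{eq:phi1}
\Phi-1=\Bigl(\be'^H\be''+\frac{\be'^H\bxi\,\bxi^H\be''}{\zeta}\Bigr)\Theta\succeq(\be'^H\be'')\,\Theta .
\end{equation}
The inequality $|u+v|^2\le\frac32|u|^2+3|v|^2$ and the bound $\bxi\bxi^H\preceq\bI/4$ imply
\[
(1-\bxi'^H\bxi)(1-\bxi^H\bxi'')\preceq\tfrac32+\tfrac34\,\bxi'^H\bxi'' .
\]
Since $(\bxi'^H\bxi'')\Theta=\Theta-1\preceq\Theta$, it follows that $\Phi\preceq3\Theta$.

Finally, $\bR_k\preceq(\rho/P)\bI$ gives $\Delta\preceq\be'^H\be''/3$. Together with (\ref{eq:phi1}), these bounds yield $\Phi\succeq1+\Delta\Phi$. Iterating, $\Phi\succeq\sum_{j=0}^{J}\Delta^j$ for every $J$. The entries of $\Delta$ have modulus at most $1/3$, so letting $J\to\infty$ proves the required inequality.

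\end{document}
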